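\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\cN{\mathcal N}\def\cE{\mathcal E}\def\cU{\mathcal U}\def\cL{\mathcal L}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cD{\mathcal D}\def\cG{\mathcal G}
\def\sa{\mathsf a}\def\sd{\mathsf d}\def\su{\mathsf u}\def\sv{\mathsf v}
\def\diag{\mathrm{diag}}\def\Sto{\mathrm{Sto}}\def\pr{\mathrm{pr}}\def\Tr{\mathrm{Tr}\,}

\title{The minimal size of an isomonodromic Lax pair\\ for Calogero--Painlev\'e systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertola, Cafasso and Rubtsov gave each of Takasaki's $n$--particle Calogero--Painlev\'e systems an isomonodromic Lax pair of size $2n$. We prove that this size is optimal, for every $n$, whenever the interaction is elliptic or trigonometric, that is, for Painlev\'e VI, V and the three types of Painlev\'e III: the monodromy data of any smaller pair do not depend on the solution. The spectral parameter may run over a curve of any genus, with any number of regular or irregular singular points. The bound comes from the Weyl group of type $B_n$, which appears as the monodromy of the exponents of a solution at $t=0$. Optimality does not extend to the whole list: for two particles we write pairs of size $3$ for Painlev\'e I and II.
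\end{abstract}

\tableofcontents

\section{Introduction}

The Painlev\'e--Calogero correspondence turns each Painlev\'e equation into Newton's equation for one particle in a time--dependent potential. Manin \cite{Ma} did this for the sixth equation, and Levin and Olshanetsky \cite{LO} recognised his Hamiltonian as that of Inozemtsev. Takasaki \cite{Ta} treated the remaining equations, passed to $n$ interacting particles, and asked whether the resulting systems are isomonodromic.

The interaction is rational for Painlev\'e I, II and IV. In the other five cases it is elliptic or trigonometric, and the Hamiltonians, in the algebraic canonical coordinates $(x_j,y_j)$ of \cite[Section 3]{BCR}, are
\begin{align}
t(t-1)H_{VI}&=\sum_j\Big[a(x_j)\Big(y_j^2-\Big(\frac{\theta_0}{x_j}+\frac{\theta_1}{x_j-1}+\frac{\theta_t}{x_j-t}\Big)y_j\Big)+\frac{\theta^2-\kappa^2}4x_j\Big]\nonumber\\
&\qquad+g^2\sum_{j<k}\Big(\frac{a(x_j)+a(x_k)}{(x_j-x_k)^2}-x_j-x_k\Big),\nonumber\\
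tH_{V}&=\sum_j\Big[x_j(x_j-1)y_j(y_j+t)+\big((\theta_0-\theta_2)x_j+\theta_2\big)y_j+(\theta_0+\theta_1)tx_j\Big]\nonumber\\
&\qquad+g^2\sum_{j<k}\frac{2x_jx_k-x_j-x_k}{(x_j-x_k)^2},\label{list}\\
tH_{III_{D6}}&=\sum_j\Big[x_j^2y_j^2+\big(t+(\theta_1-\theta_0)x_j-x_j^2\big)y_j-\theta_1x_j\Big]+I,\nonumber\\
tH_{III_{D7}}&=\sum_j\Big[x_j^2y_j^2+(t-\theta x_j)y_j+x_j\Big]+I,\nonumber\\
tH_{III_{D8}}&=\sum_j\Big[x_j^2y_j^2+x_jy_j-x_j-t/x_j\Big]+I.\nonumber
\end{align}
Here $I=2g^2\sum_{j<k}x_jx_k/(x_j-x_k)^2$, and in $H_{VI}$ we put $a(x)=x(x-1)(x-t)$ and $\theta=\theta_0+\theta_1+\theta_t$.

Bertola, Cafasso and Rubtsov answered Takasaki's question: every system of his list has an isomonodromic Lax pair of size $2n$ \cite[Theorem 1.1]{BCR}. They obtained it by Hamiltonian reduction of matrix Painlev\'e systems \cite{Ka,Bo1}. The size of the pair is the size of the Riemann--Hilbert problem which solves the system, so one wants to know whether it can be lowered. Counting dimensions gives no obstruction, since the Garnier systems have pairs of size $2$ in every even dimension. To state the answer we fix the class of pairs.

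\begin{definition}\label{def}
A \emph{Lax pair of size $r$} is a system of $r\times r$ equations
\begin{equation}\label{lax}
\partial_z\Phi=A(z;x,y,t)\Phi,\qquad \partial_t\Phi=B(z;x,y,t)\Phi,
\end{equation}
compatible along every solution $(x(t),y(t))$. The spectral parameter runs over a compact Riemann surface $C_t$, and $A,B$ are rational on $C_t$ with coefficients algebraic in $(x,y,t)$. The pair is
\begin{itemize}
\item \emph{isomonodromic} if the deformation parameters, namely $C_t$, the singular points of the first equation and their exponential factors, depend algebraically on $t$ alone. Apparent singular points, where all solutions are meromorphic, are not counted and may move freely;
\item \emph{rational} if its coefficients are rational in $(x,y)$;
\item \emph{fake} if, on some nonempty open set of $(x,y,t)$, the matrices $A$ with the same $t$ are all related by gauge transformations rational on $C_t$.
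\end{itemize}
\end{definition}

A fake pair gives the same monodromy data to an open set of solutions, and so cannot serve to solve the system. Every differential equation has fake pairs (compare \cite{CN}). We call the constants \emph{nonresonant} if $ig\notin\Z$ and none of the following numbers is an even integer:
\begin{equation}\label{nonres}
\mathrm{VI}:\ \theta_1\pm\kappa,\ \theta_t\pm\theta_0;\qquad
\mathrm V:\ 1+\theta_0\pm\theta_2,\ 1+\theta_0+2\theta_1+\theta_2;\qquad
\mathrm{D6}:\ \theta_0\pm\theta_1;\qquad \mathrm{D7}:\ \theta .
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Consider any of the systems \eqref{list}, with $n\ge1$ particles and $g\neq0$.
\begin{enumerate}
\item[(a)] For all values of the constants, every rational isomonodromic Lax pair of size less than $2n$ is fake.
\item[(b)] For nonresonant constants, every isomonodromic Lax pair of size less than $2n$ is fake.
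\end{enumerate}
The pair of \cite{BCR} is rational and not fake. Hence in both cases the minimal size of a pair which is not fake is exactly $2n$.
\end{theorem}

We assume neither irreducibility of \eqref{lax}, nor symmetry in the particles, nor compatibility with the symplectic form. The hypothesis $g\ne0$ is needed, since for $g=0$ one can use the $2\times2$ pair of a single particle. Some restriction is also needed in (b): for two particles of type VI with no external potential, the sum of the two positions on the elliptic curve solves a one--particle sixth equation, whose $2\times 2$ pair is algebraic in $(x,y,t)$.

One might expect $2n$ to be optimal for all of Takasaki's list. This is false.

\begin{theorem}\label{three}
For $n=2$ the first and second Calogero--Painlev\'e systems \eqref{HI} have rational isomonodromic Lax pairs of size $3$. If $2ig\notin\Z$ and, for the second system, $2\theta\notin\Z$, their monodromy data locally determine a generic solution.
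\end{theorem}

Section \ref{scheme} deduces Theorem \ref{main} from two features shared by the five systems. Section \ref{cases} checks these features for each system, and Section \ref{study} proves Theorem \ref{three}.

\subsection{Earlier work and open questions}

The construction of \cite{BCR} has since been used to study dualities \cite{GR}, quantization \cite{MB} and further Hamiltonian reductions \cite{BGS}. Chalykh and Ryan \cite{CR} described the rank $2n$ monodromy manifold of type VI by means of a double affine Hecke algebra. We know of no earlier lower bound for the size of the pair. Autonomous Calogero--Moser systems are known to have Lax matrices indexed by Weyl group orbits \cite{BCS}. Our proof goes in the opposite direction and finds such an orbit in any given pair.

Several ingredients have precedents. For $n=1$ the exponent $\sigma$ of Section \ref{exps} is Jimbo's \cite{Ji}, and normal forms at $t=0$ were studied by Takano \cite{Tk}. The action of Dehn twists on monodromy data is a standard tool for Painlev\'e VI, see \cite{CL}. The proof of Lemma \ref{twist} adapts the factorization of Stokes data by levels \cite{LR,Bo2}; the corresponding braids are described in \cite{DRT}. For the first system, the pair in Theorem \ref{three} is essentially known: in centre of mass coordinates that system is a non--autonomous H\'enon--Heiles system, which Hone \cite{Ho} identified with a similarity reduction of the Sawada--Kotera equation. For the second system, our linear problem has the same type of singularities as that of a vector mKdV reduction in \cite{AS}, but we have not seen it related to Calogero--Painlev\'e systems.

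We prove no lower bound for the rational types I, II and IV, where $t=0$ is not a singular point and our method does not apply. It remains open whether the two cases of Theorem \ref{three} are the only exceptions for generic constants.

\section{The general scheme of the proof}\label{scheme}

Put $u_j=x_j$, except in type V where $u_j=tx_j$. Put $v_j=t/u_j$, $\xi_j=x_jy_j$, and
\[
w_0=u_1,\qquad w_j=u_{j+1}/u_j\quad(0<j<n),\qquad w_n=v_n .
\]
Then $u_j=w_0\cdots w_{j-1}$, $v_j=w_j\cdots w_n$ and $t=w_0\cdots w_n$. We work on the manifold
\[
\cN=\big\{(w,\xi)\in\mathbb C^{2n+1}:\ |t|<1/2,\ \ w_j\cdots w_{k-1}\ne1\ \text{ for }1\le j<k\le n\big\}.
\]
We call $\{w=0\}$ its \emph{corner}, and $\cE_j=\{w_k=0\text{ for all }k\neq j\}$ its $j$--th \emph{edge}. The features to be checked in Section \ref{cases} are these.
\begin{enumerate}
\item The flow $D=t\,d/dt$ is given by $D\log u_j=\partial K/\partial\xi_j$, $D\xi_j=-u_j\partial K/\partial u_j$, where
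\begin{equation}\label{K}
K=\sum_j\big(\xi_j^2+b\xi_j+u_jf_0(\xi_j)+v_jf_\infty(\xi_j)\big)+g^2\sum_{j<k}\frac{u_ju_k(2-e_j-e_k)}{(u_j-u_k)^2}+tK'.
\end{equation}
Here $b$ is a constant, $f_0,f_\infty$ are nonzero polynomials, $e_j$ is $0$, $v_j$ or $u_j+v_j$, and $K'$ is a rational function holomorphic on $\cN$. The condition on the numbers \eqref{nonres} says that $f_0(\xi)f_\infty(\xi)\ne0$ whenever $2\xi+b\in2\Z$.
\item After a rescaling of $z$ and a conjugation independent of $z$, the matrix $A$ of \cite{BCR} is holomorphic on $\{|z|=1/2\}\times\cN$. On the corner its only singularity inside this circle is a simple pole. The residue has eigenvalues $c_++\xi_j$ and $c_--\xi_j$, where $c_\pm$ are constants with $c_+-c_-\in b+\Z$.
\end{enumerate}

\subsection{The exponents at $t=0$}\label{exps}

Put $\eta_j=2\xi_j+b$ and
\[
\ell_0=\eta_1,\qquad \ell_j=\eta_{j+1}-\eta_j\quad(0<j<n),\qquad \ell_n=1-\eta_n .
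\]
These $n+1$ affine functions are linearly independent and their sum is $1$. Let $s_j$ be the orthogonal reflection in $\{\ell_j=0\}$, and $\pi_j$ the orthogonal projection onto it. Then $s_0,\dots,s_{n-1}$ generate the group $W$ of signed permutations, and $s_0,\dots,s_n$ generate $\widetilde W=W\ltimes(2\Z)^n$. The \emph{mirrors} of $\widetilde W$ are the hyperplanes on which some $\eta_j$ is an integer or some $\eta_j\pm\eta_k$, $j\ne k$, is an even integer.

By \eqref{K}, $D$ is a holomorphic vector field on $\cN$, with
\begin{equation}\label{flow}
Dw_j=w_j\big(\ell_j(\eta)+O(w)\big),\qquad D\eta=O(w).
\end{equation}
On an edge, $K$ is $\sum\eta_k^2/4$ plus a constant and one further term: $w_0f_0(\xi_1)$, or $2g^2w_j/(1-w_j)^2$, or $w_nf_\infty(\xi_n)$. Hamilton's equations show that the flow on $\cE_j$ preserves $\pi_j(\eta)$ and $E_j$, where
\begin{equation}\label{E}
E_0=\ell_0^2+4w_0f_0(\xi_1),\qquad E_j=\ell_j^2+\frac{16g^2w_j}{(1-w_j)^2}\quad(0<j<n),\qquad E_n=\ell_n^2+4w_nf_\infty(\xi_n).
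\end{equation}
We call the common level curve of $\pi_j$ and $E_j$ through a corner point $(0,\eta)$ a \emph{bridge}. It also passes through $(0,s_j\eta)$.

\begin{lemma}\label{bridge}
If $\ell_j(\eta)\neq0$ and $\eta$ avoids finitely many \emph{exceptional} hyperplanes, the bridge is irreducible. For nonresonant constants, no exceptional hyperplane is a $\widetilde W$--image of a mirror $\{\ell_k=0\}$ with $k<n$.
\end{lemma}
\begin{proof}
Let $c=\ell_j(\eta)$. For $j=0$ or $n$ the equation $E_j=c^2$ is linear in $w_j$. It is irreducible unless $f_0(\xi_1)$, respectively $f_\infty(\xi_n)$, vanishes at $\eta$ or $s_j\eta$. For the other $j$ it reads $\ell_j^2(1-w_j)^2=c^2(1-w_j)^2-16g^2w_j$. As $g\ne0$, the right side is a square only if $c=\pm2ig$. The images in question are the hyperplanes on which $\eta_k$ or $\eta_k\pm\eta_l$ is an even integer, and nonresonance excludes these.
\end{proof}

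\begin{lemma}\label{rigid}
Let $P\not\equiv0$ and $c$ be holomorphic near a corner point, with $DP=cP$. Then $P=w^m\widetilde P$ for a monomial $w^m$, where $\widetilde P(0,\eta)\not\equiv0$, and $c(0,\eta)=\sum m_j\ell_j(\eta)$. In particular a holomorphic first integral which vanishes on the corner is zero. The same holds on each edge.
\end{lemma}
\begin{proof}
Expand $P=\sum p_m(\eta)w^m$, and let $m$ be minimal for the componentwise order among the exponents with $p_m\not\equiv0$. By \eqref{flow}, the coefficient of $w^m$ in $DP=cP$ gives $c(0,\eta)=\sum m_j\ell_j$. Since the $\ell_j$ are independent, there is only one minimal exponent. If $c=0$, it is $m=0$.
\end{proof}

Multiply the monodromy of the equation of \cite{BCR} along $|z|=1/2$ by $e^{\pi i(b-2c_+)}$, and let $\chi$ be its characteristic polynomial. By feature 2, the coefficients of $\chi$ are holomorphic first integrals on $\cN$, and on the corner its roots are $e^{\pm\pi i\eta_j}$. Since $\chi$ is gauge invariant, this already shows that the pair of \cite{BCR} is not fake.

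\begin{lemma}\label{sigma}
Near a corner point lying on no mirror there are holomorphic first integrals $\sigma_j=\eta_j+O(w)$ such that the roots of $\chi$ are $e^{\pm\pi i\sigma_j}$. The vector $\sigma$ continues along every path on which the roots stay distinct, and its branches differ by elements of $\widetilde W$. Its continuation along $\cE_j$ satisfies
\begin{equation}\label{edge}
\pi_j(\sigma)=\pi_j(\eta),\qquad \ell_j(\sigma)^2=E_j .
\end{equation}
\end{lemma}
\begin{proof}
The roots are simple at the given point. So they are $e^{\pi i\sigma_j}$ and $e^{-\pi i\sigma'_j}$, where $\sigma,\sigma'$ are first integrals equal to $\eta$ on the corner. Lemma \ref{rigid} gives $\sigma'=\sigma$, and also \eqref{edge}. The set of roots determines $\sigma$ up to $\widetilde W$.
\end{proof}

\begin{lemma}\label{linear}
Near a corner point where all $\ell_j$ are real and positive there are coordinates $(\hat w,\sigma)$, with $\hat w_j=w_j(1+O(w))$, in which
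\[
D\hat w_j=\ell_j(\sigma)\hat w_j,\qquad D\sigma=0,\qquad t=\hat w_0\cdots\hat w_n .
\]
\end{lemma}
\begin{proof}
Write $Dw_j=w_j(\ell_j(\sigma)+h_j)$, with $h_j=O(w)$. Since $Dt=t$, we have $\sum h_j=0$. Under the flow $e^{sD}$, as $s\to-\infty$, the vector $w$ tends to $0$ exponentially and uniformly. Put $\hat w_j=w_j\exp\big(-\int_{-\infty}^0h_j\circ e^{sD}ds\big)$.
\end{proof}

We fix a small polydisc $\cU$ in these coordinates. The sets $\cU\cap\{t=t_0\}$ and $\cL_{c,t_0}=\cU\cap\{\sigma=c,\ t=t_0\}$ are connected.

\subsection{Analytic continuation of the exponents}

\begin{proposition}\label{dense}
For small $t_0$ outside a countable set, and for $c$ outside a countable union of proper analytic sets, $\cL_{c,t_0}$ is Zariski dense in the phase space $\{t=t_0\}$.
\end{proposition}
\begin{proof}
Fix $d$. The pairs $(c,t_0)$, $t_0\ne0$, for which a nonzero polynomial $P(u,\eta)$ of degree at most $d$ vanishes on $\cL_{c,t_0}$ form an analytic set, defined by the vanishing of determinants. It suffices to find one pair outside it.

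Choose $c$ whose $\widetilde W$--orbit avoids the mirrors and the exceptional hyperplanes. The orbit is Zariski dense. So it has a finite subset $\Xi$ on which no nonzero polynomial in $\eta$ of degree at most $d$ vanishes. Small perturbations of $\Xi$ have the same property.

Consider the level set $\{\chi=\chi(0,c)\}$. By Lemma \ref{sigma}, near each point $(0,\gamma c)$, $\gamma\in\widetilde W$, it is a graph $\eta=\gamma c+O(w)$, and it contains the bridges issuing from these points. By \eqref{edge}, the Jacobian $\partial\sigma/\partial\eta$ is invertible at all but finitely many points of such a bridge. As the bridge is irreducible, we can join neighbourhoods of its two ends by a path in it along which $w_j\neq0$ and the level set is locally a graph over $w$. For small $t_0$ this path moves, within the level set, into $\{t=t_0\}$: take $w_k=(t_0/w_j)^{1/n}$ for $k\ne j$.

Finitely many bridges connect $c$ to all points of $\Xi$. Hence, for small $t_0$, a polynomial $P$ vanishing on $\cL_{c,t_0}$ vanishes, by analytic continuation, on the part in $\{t=t_0\}$ of each of the graphs through $\Xi$. For every small $w$ with product $t_0$, the polynomial $P(u(w),\cdot)$ then vanishes on a small perturbation of $\Xi$, and so is zero. These $u(w)$ fill an open set, and $P=0$.
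\end{proof}

\begin{proposition}\label{weyl}
Let $Z$ be an algebraic hypersurface, let $t_0\ne0$ be sufficiently small, and let $\cX$ be a connected finite covering of $(\cN\cap\{t=t_0\})\setminus Z$. Suppose that $\cX$ has one sheet or that the constants are nonresonant. Then loops in $\cX$, based at a point above $\cU$, transform $\sigma$ by all elements of $W$.
\end{proposition}
\begin{proof}
Fix $j<n$; we realise $s_j$. By \eqref{E} there is a point $p\in\cE_j$ where $w_j\neq0$, $E_j=0$ and $dE_j\ne0$, and where $\pi_j(\eta)$ lies on no mirror other than $\{\ell_j=0\}$. Continue $\sigma$ from $\cU$ to a neighbourhood of $p$ along a path in $\cE_j\setminus\{w_j=0\}$. The only branches near $p$ which are close to $\pi_j(\eta)$ are $\sigma$ and $s_j\sigma$. So $\ell_j(\sigma)^2$ is single--valued and bounded, hence holomorphic, near $p$. By \eqref{edge} its differential is independent of the $dw_k$, $k\neq j$. Its zero set $\cD$ is therefore a smooth invariant hypersurface, transversal to $\{t=t_0\}$.

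Move the path into $\{t=t_0\}$ as before. The loop which follows it, turns once around $\cD$ and returns takes $\sigma$ to $s_j\sigma$, and can be perturbed to avoid $Z$. This settles the case of one sheet. In general it suffices to prove that $\cD\not\subset Z$. Indeed, $\cD\cap Z$ then has finitely many components near $p$, so it does not contain $\cD\cap\{t=t_0\}$ for small $t_0$. We can then make the turn in a disc disjoint from $Z$, and the loop lifts to a closed loop in $\cX$.

Suppose that an irreducible polynomial $P(w,\eta)$ vanishes on $\cD$. So does $DP$, whence $DP=cP$ with $c$ holomorphic on $\cN$. Since $P$ is not one of the $w_k$, Lemma \ref{rigid} gives $P(0,\eta)\not\equiv0$ and $c(0,\eta)=0$. By nonresonance the hypersurface $\{E_j=0\}$ of $\cE_j$ is irreducible. Hence $P$ vanishes on all of it, and so $P(0,\cdot)$ vanishes on the mirror $\{\ell_j=0\}$.

Let $\mathfrak m$ be a $\widetilde W$--image of this mirror on which $P(0,\cdot)$ vanishes, and let $s_k\mathfrak m\neq\mathfrak m$, where $0\le k\le n$. For generic $\eta\in\mathfrak m$ the bridge in $\cE_k$ through $(0,\eta)$ is irreducible by Lemma \ref{bridge}, and $w_k$ is a local coordinate on it at $(0,\eta)$. If $P$ vanished there to a finite order $m\geq1$ along the bridge, then $DP=cP$ would give $m\ell_k(\eta)=0$, which is false. So $P$ vanishes on the bridge, and $P(0,\cdot)$ vanishes on $s_k\mathfrak m$. By induction $P(0,\cdot)$ vanishes on infinitely many hyperplanes, a contradiction.
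\end{proof}

\subsection{Monodromy data and turns around $t=0$}

From now on \eqref{lax} is an arbitrary isomonodromic pair of size $r$. We use the following classical facts \cite{JMU,BV,LR,Bo2}.

At a singular point, in a suitable root $\zeta$ of a local coordinate, there is a formal solution $\widehat F(\zeta)\zeta^\Lambda e^{Q}$. Here $Q=\diag(q_\alpha\mathbf 1_{r_\alpha})$, the exponential factors $q_\alpha\in\zeta^{-1}\mathbb C[\zeta^{-1}]$ are distinct, and $\Lambda$ commutes with $Q$. The formal solution is unique up to a right factor in $\prod GL_{r_\alpha}$. A direction $\vartheta=\arg\zeta$ is \emph{singular for $(\alpha,\beta)$} if the leading term of $q_\alpha-q_\beta$ is negative along it. The Stokes group $\Sto(\vartheta)$ consists of the matrices with identity diagonal blocks whose other blocks $(\alpha,\beta)$ vanish unless $\vartheta$ is singular for $(\alpha,\beta)$.

In each nonsingular direction the formal solution has a canonical sum $\Phi_\vartheta$. It is asymptotic to the formal solution in the sector of opening $\pi/k$ bisected by $\vartheta$, where $k$ is the largest degree of the $q_\alpha-q_\beta$. It is locally constant in $\vartheta$, and jumps at a singular direction by a right factor in the Stokes group. Finally, outside an algebraic hypersurface $Z$ the sums can be chosen locally holomorphic in $(x,y,t)$, and along a solution $(x(t),y(t))$ the formal solution can be normalised so that its sums satisfy both equations \eqref{lax}.

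We enlarge $Z$ so that the coefficients of the pair are holomorphic on a finite covering of $\cN\setminus Z$. For small $t_0>0$, let $\cX$ be a component of the fibre of this covering over $t=t_0$. For a rational pair, $\cX$ has one sheet.

Fix a base point on $C_{t_0}$, generators of the fundamental group of the complement of the singular points, and a path to each singular point. At each singular point fix finitely many generic directions, with gaps less than $\pi/k$. Given a fundamental solution $\Phi$, let $\varrho$ be the list of its monodromy matrices and of the matrices $\Phi^{-1}\Phi_\vartheta$ for the chosen directions. The list is defined up to the action of a connected group $\cG$, the product of $GL_r$ and all the $GL_{r_\alpha}$. Two points of $\cX$ have gauge equivalent matrices $A$ if and only if their lists lie in the same orbit. Indeed, if the lists agree, the quotient of the two fundamental solutions is single--valued and of moderate growth, hence rational.

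By a \emph{$\Gamma$--sequence}, for a subgroup $\Gamma\subset\mathbb C^*$, we mean a finite linear combination of sequences $N\mapsto N^d\gamma^N$ with $\gamma\in\Gamma$. These sequences form a ring.

\begin{lemma}\label{twist}
Let $\nu$ be a sufficiently divisible positive integer and let $t_0$ be small. There are finitely many matrices $M_e\in GL_r$, defined up to conjugation at each point of $\cX$, whose characteristic polynomials are single--valued and holomorphic on $\cX$, with the following property. Suppose that a solution starts from a point with list $\varrho_0$ and stays in $\cN\setminus Z$ as $t$ winds around $|t|=t_0$. Let $\Gamma$ be generated by the eigenvalues of the $M_e$ at the starting point. Then the point reached after $\nu N$ turns has a list $\varrho_N$ whose entries are $\Gamma$--sequences.
\end{lemma}
\begin{proof}
Put $t=\tau^\nu$. Mark on $C_t$ the singular points, the base point and, if necessary, some auxiliary points. By stable reduction \cite{DM}, for suitable $\nu$ the family extends to $\tau=0$ with a nodal fibre on which the marked points are smooth and distinct. We use local coordinates at these points which extend to $\tau=0$. One turn of $\tau$ then acts on $C_{t_0}$ as a product of Dehn twists along disjoint curves, and as the identity near the marked points. After $N$ turns, the transport matrix along any fixed path is changed by inserting, at each crossing with one of these curves, the $N$--th power of a fixed power of the monodromy along that curve. We include these monodromies among the $M_e$. All transport matrices then have $\Gamma$--sequences as entries.

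It remains to follow the canonical sums at one singular point. Put $\phi=\arg\tau$, and let $\Phi$ solve both equations \eqref{lax} near this point. The function $G(\vartheta,\phi)=\Phi^{-1}\Phi_\vartheta$ on $\mathbb R^2$ is locally constant off the curves of singular directions. It satisfies $G(\vartheta+2\pi,\phi)=M_0G(\vartheta,\phi)h^{-1}$, with $M_0$ constant and $h$ constant and block diagonal.

For $\alpha\neq\beta$, the leading term in $\zeta$ of $q_\alpha-q_\beta$ has the form $c\,\tau^m\zeta^{-k}(1+O(\tau))$. Call $(k,m)$ the \emph{level} of $(\alpha,\beta)$. By the choice of $\nu$ we may assume that $k$ divides $m$. Number the levels $(k_1,m_1),\dots,(k_p,m_p)$ by decreasing $k$, and for equal $k$ by increasing $m$. Write $\alpha\sim_i\beta$ if $\alpha=\beta$ or if the level of $(\alpha,\beta)$ has number greater than $i$. This is an equivalence relation. Let $\pr_i$ erase the blocks $(\alpha,\beta)$ with $\alpha\not\sim_i\beta$.

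If $\alpha\sim_i\alpha'\not\sim_i\beta$, the leading terms of $q_\alpha-q_\beta$ and $q_\beta-q_{\alpha'}$ are opposite up to a factor $1+O(\tau)$. So no direction is singular for both $(\alpha,\beta)$ and $(\beta,\alpha')$. It follows that $\pr_i$ is a homomorphism on each Stokes group. For $o,o'$ close to a given point of $\mathbb R^2$, the matrix $G(o)^{-1}G(o')$ lies in the Stokes group of that point. Since $\mathbb R^2$ is simply connected, there are therefore functions $G_i$, locally constant off the singular curves, with
\[
G_i(o)^{-1}G_i(o')=\pr_i\big(G(o)^{-1}G(o')\big)
\]
for all such $o,o'$. We take $G_0=G$ and $G_p=\mathbf 1$. The functions $G_i(\vartheta+2\pi,\phi)$ and $G_i(\vartheta,\phi)h^{-1}$ have the same jumps, so
\[
G_i(\vartheta+2\pi,\phi)=M_iG_i(\vartheta,\phi)h^{-1}
\]
for a constant matrix $M_i$. Up to conjugation, $M_i$ is the product of the projected Stokes factors at $\phi=0$ and of $h$. Hence its characteristic polynomial is independent of the choices and holomorphic on $\cX$. We include $M_0,\dots,M_p$ among the $M_e$.

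Put $R_i=G_{i-1}G_i^{-1}$. Then $G=R_1\cdots R_p$ and $R_i(\vartheta+2\pi,\phi)=M_{i-1}R_i(\vartheta,\phi)M_i^{-1}$. Moreover $R_i$ jumps only on the singular curves of level $i$. These lie within $O(|\tau|)$ of a discrete family of parallel lines $k_i\vartheta-m_i\phi=\mathrm{const}$. For a generic $\vartheta$ and small $t_0$, the function $R_i$ is thus constant on the segment from $(\vartheta,2\pi N)$ to $(\vartheta-2\pi Nm_i/k_i,0)$. Therefore
\[
G(\vartheta,2\pi N)=\prod_{i=1}^pM_{i-1}^{-Nm_i/k_i}\,R_i(\vartheta,0)\,M_i^{Nm_i/k_i},
\]
and the entries of this matrix are $\Gamma$--sequences.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Assume the hypotheses of (a) or (b), and suppose that the pair is not fake. We show that $r\ge2n$.

\medskip\noindent\emph{Step 1: invariant tori.}
In $\cU$, expand an equation of $Z$ as $\sum p_m(\sigma)\hat w^m$. Choose rationally independent $a_0,\dots,a_n>0$ with sum $1$. Among the $m$ with $p_m\not\equiv0$, exactly one minimises $\sum a_jm_j$. Choose a real $\sigma^0$ at which this $p_m$ is nonzero. For small $t_0$ that term dominates on the torus $|\hat w_j|=t_0^{a_j}$, $\sigma=\sigma^0$, so a neighbourhood of the torus avoids $Z$. Fix such a $t_0$ to which Propositions \ref{dense} and \ref{weyl} and Lemma \ref{twist} apply.

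After replacing $\nu$ by a multiple, the coefficients of the pair are single--valued functions of $V_j=\hat w_j^{1/\nu}$ and $\sigma$ near this torus. The slice $V_0\cdots V_n=t_0^{1/\nu}$ contains a domain $\Omega$, which is a product of annuli in $V=(V_0,\dots,V_{n-1})$ and a polydisc in $\sigma$. It maps locally biholomorphically to a component $\cX$. For real $\sigma$, Lemma \ref{linear} shows that the solutions starting in $\Omega$ stay in $\cN\setminus Z$ along $|t|=t_0$, and that $\nu$ turns act by
\[
T:\ V_j\mapsto\omega_jV_j,\qquad \omega_j=e^{2\pi i\ell_j(\sigma)}\qquad(0\le j<n).
\]

\noindent\emph{Step 2: some invariant of the monodromy depends on $V$.}
Let $\cY$ be the Zariski closure of the set of all lists of all points of $\Omega$. It is irreducible, because $\cG$ and $\Omega$ are connected. By Rosenlicht's theorem \cite{Ro}, finitely many $\cG$--invariant rational functions separate the orbits in an invariant dense open subset of $\cY$. They define meromorphic functions on $\Omega$.

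Suppose that all of these depend only on $\sigma$. Then, for generic $c$, the points of some ball in $\Omega\cap\{\sigma=c\}$ all have gauge equivalent matrices $A$. Their gauge class in the algebraic variety $\cX$ is a countable union of constructible sets, one for each degree of the gauge transformation. By Baire's theorem, the Zariski closure of one of these sets contains an open part of the ball. By Proposition \ref{dense} that set has dimension $2n$, so it contains an open subset of $\cX$. Thus an open set of solutions share their monodromy data, at time $t_0$ and hence at nearby times. The pair is then fake, contrary to our assumption.

So there is an invariant $P_1/P_2$, with $P_1,P_2$ polynomials in the entries of the list, which depends on $V$. As $\Omega$ is Stein, it equals $\varphi_1/\varphi_2$ with $\varphi_1,\varphi_2$ holomorphic on $\Omega$. By continuity,
\begin{equation}\label{cross}
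\varphi_2(o)P_1(\varrho)=\varphi_1(o)P_2(\varrho)\qquad\text{for every }o\in\Omega\text{ and every list }\varrho\text{ of }o .
\end{equation}

\noindent\emph{Step 3: comparison of frequencies.}
Almost every point $o\in\Omega$ with real $\sigma$ has the following three properties. The numbers $1,\sigma_1,\dots,\sigma_n$ are rationally independent. The functions $\varphi_1(\cdot,\sigma)$ and $\varphi_2(\cdot,\sigma)$ are linearly independent. Some list $\varrho_0$ of $o$ has $P_2(\varrho_0)\ne0$. We claim that at such a point
\begin{equation}\label{inGamma}
e^{2\pi i\,k\cdot\sigma}\in\Gamma\qquad\text{for some }k\in\Z^n\setminus\{0\}.
\end{equation}

Suppose not. Then the numbers $\gamma\omega^m$, for $\gamma\in\Gamma$ and $m\in\Z^n$, are pairwise distinct. By Lemma \ref{twist} we can write $P_s(\varrho_N)=\sum c^{(s)}_{\gamma,d}N^d\gamma^N$ for $s=1,2$. Applying \eqref{cross} at $T^No$ gives
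\[
\sum_{\gamma,d}N^d\gamma^N\psi_{\gamma,d}(T^No)=0\quad(N\ge0),\qquad
\psi_{\gamma,d}=c^{(1)}_{\gamma,d}\,\varphi_2(\cdot,\sigma)-c^{(2)}_{\gamma,d}\,\varphi_1(\cdot,\sigma).
\]
Some $c^{(2)}_{\gamma,d}$ is nonzero, so some $\psi_{\gamma,d}$ is nonzero. Among the nonzero terms take the largest modulus $R=|\gamma|$, and then the largest $d$. Division by $N^dR^N$ shows that
\[
\sum_{|\gamma|=R}(\gamma/R)^N\psi_{\gamma,d}(T^No)\longrightarrow0 .
\]
Expand each $\psi_{\gamma,d}$ in a Laurent series in $V$. The left side becomes an absolutely convergent sum $\sum_\lambda b_\lambda\lambda^N$ over the distinct unimodular numbers $\lambda=\gamma\omega^m/R$, and not all $b_\lambda$ vanish. But multiplying by $\lambda^{-N}$ and averaging over $N$ gives $b_\lambda=0$ for every $\lambda$. This proves \eqref{inGamma}.

Take a ball in $\Omega$, centred at a point with real $\sigma$, on which the eigenvalues of each $M_e$ are $e^{2\pi i\mu_{e,1}},\dots,e^{2\pi i\mu_{e,r}}$ with $\mu_{e,s}$ holomorphic. By \eqref{inGamma}, at almost every point of the ball with real $\sigma$ one of the countably many relations
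\begin{equation}\label{rel}
k\cdot\sigma=n_0+\sum_{e,s}n_{e,s}\,\mu_{e,s},\qquad k\neq0,\quad n_0,\,n_{e,s}\in\Z,
\end{equation}
holds. So one of them holds on a subset of positive measure of $\{\operatorname{Im}\sigma=0\}$. Being holomorphic, it holds on the whole ball.

\medskip\noindent\emph{Step 4: the Weyl group.}
Remove from $\cX$ the proper analytic subset where $\chi$ has a multiple root or some $M_e$ has fewer distinct eigenvalues than it has generically. The fundamental group $\Pi$ of what remains acts on germs of $1$--forms by analytic continuation. It permutes each set $O_e=\{d\mu_{e,1},\dots,d\mu_{e,r}\}$. By Lemma \ref{sigma} and Proposition \ref{weyl}, it acts on the $n$--dimensional space $\mathfrak h=\operatorname{span}(d\sigma_1,\dots,d\sigma_n)$ as the full group $W$.

Thus $\Pi$ acts through a finite group on the span of $\mathfrak h$ and all the $O_e$. Let $\mathsf p$ be an equivariant projection of this span onto $\mathfrak h$. Differentiating \eqref{rel} and applying $\mathsf p$, we find that some vector $\mathsf p(d\mu_{e,s})$ is nonzero. Its $W$--orbit lies in $\mathsf p(O_e)$, so it has at most $r$ elements. On the other hand, this orbit spans $\mathfrak h$, because $W$ acts irreducibly, and it is stable under $-1\in W$. So it has at least $2n$ elements, and $r\geq2n$. \qed

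\section{The elliptic and trigonometric Calogero--Painlev\'e systems}\label{cases}

We now check the two features of Section \ref{scheme}. Feature 1 follows by substitution in \eqref{list}, up to a function of $t$ alone. One takes $K=tH$, except in type V, where the change $u_j=tx_j$ gives $K=tH+\sum\xi_j$.

The pairs of \cite[Section 3]{BCR} are written in terms of $\mathbf q=\diag(x_j)$ and of the matrix $\mathbf p$ with diagonal entries $y_j$ and off--diagonal entries $ig/(x_j-x_k)$. Put
\[
\sa=\mathbf{qp},\qquad \sd=\mathbf{pq},\qquad \su=\diag(u_j),\qquad \sv=\diag(v_j).
\]
The off--diagonal entries of $\sa$ and $\sd$ are $igu_j/(u_j-u_k)$ and $igu_k/(u_j-u_k)$. So all four matrices are holomorphic on $\cN$. On the corner, $t$, $\su$ and $\sv$ vanish, while $\sa$ and $\sd$ are triangular with diagonal $\xi$. For each system we give the data of \eqref{K}, the matrix $A$ in terms of these four blocks, and the constants $c_\pm$. In every case the residue at $z=0$ is block triangular on the corner, and feature 2 can be read off.

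\subsection{Painlev\'e VI}
Here $b=-\theta_0-\theta_t$, $f_0=\kappa^2/4-(\xi-\theta/2)^2$, $f_\infty=\xi(\theta_0-\xi)$ and $e_j=u_j+v_j$. The matrix is
\[
A=\begin{bmatrix}
-\dfrac{1+\theta_t}{z}+\dfrac{(\kappa+\theta)/2-\sa}{z-1}+\dfrac{\sa-\theta_0}{z-t}&\dfrac1{z(z-1)}-\dfrac{\su}{z(z-t)}\\[10pt]
\dfrac{(\theta-\sa)\sa+(\kappa^2-\theta^2)/4}{z-1}+\dfrac{(\sd-\theta_0)\sv\sa}{z-t}&\dfrac{\sa+(\kappa-\theta)/2}{z-1}-\dfrac{\sd}{z-t}
\end{bmatrix},
\]
so $c_+=-1-\theta_0-\theta_t$ and $c_-=0$.

\subsection{Painlev\'e V}
Here $b=1+\theta_0-\theta_2$, $f_0=\xi+\theta_0+\theta_1$, $f_\infty=\xi(\theta_2-\xi)$ and $e_j=v_j$. Put $\mathsf m=\sa-\sv\sa+\theta_0$. We replace $z$ by $z/t$ and multiply $\Phi$ on the left by $\left[\begin{smallmatrix}1&-(\mathsf m+\theta_1)/t\\0&1/t\end{smallmatrix}\right]$. This gives
\[
A=\begin{bmatrix}
\dfrac{\sv\sa-\sd}{z}+\dfrac{\theta_2}{z-t}&\mathsf m+\theta_1+\dfrac{\sv\sa\mathsf m}{z}\\[10pt]
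\dfrac1z+\dfrac{\su}{z(z-t)}&\dfrac{\mathsf m}{z}-1
\end{bmatrix},\qquad c_+=\theta_0,\quad c_-=\theta_2 .
\]

\subsection{Painlev\'e III$_{\mathrm{D6}}$}
Here $b=\theta_1-\theta_0$, $f_0=-\xi-\theta_1$, $f_\infty=\xi$ and $e_j=0$. After replacing $z$ by $z/t$,
\[
A=\begin{bmatrix}
\dfrac{\sa+\theta_1}{z-t}&1-\dfrac{(\sa+\theta_1)\su}{z-t}\\[10pt]
\dfrac1z+\dfrac{\sv\sa}{z(z-t)}&\dfrac{\theta_0}{z}-\dfrac{\sd}{z-t}
\end{bmatrix},\qquad c_+=\theta_1,\quad c_-=\theta_0 .
\]

\subsection{Painlev\'e III$_{\mathrm{D7}}$}
Here $b=-\theta$, $f_0=1$, $f_\infty=\xi$, $e_j=0$, and\footnote{The arXiv text of \cite{BCR} has $\mathbf q/t$ in the upper right block. The zero curvature equation requires $\mathbf q/z$.}
\[
A=\begin{bmatrix}\sa/z&1+\su/z\\ 1/z+\sv\sa/z^2&t/z^2+(\theta-\sd)/z\end{bmatrix},\qquad c_+=0,\quad c_-=\theta .
\]

\subsection{Painlev\'e III$_{\mathrm{D8}}$}
Here $b=1$, $f_0=f_\infty=-1$, $e_j=0$, and
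\[
A=\begin{bmatrix}\sa/z&1-\su/z\\ 1/z-\sv/z^2&-(\sd+1)/z\end{bmatrix},\qquad c_+=0,\quad c_-=-1 .
\]

\section{A case study: two particles of types I and II}\label{study}

This section proves Theorem \ref{three}; its notation is independent of that of Section \ref{scheme}. The Hamiltonians are
\begin{equation}\label{HI}
H=\sum_{j=1}^2\Big(\frac{y_j^2}2-U(x_j)\Big)+\frac{g^2}{(x_1-x_2)^2},\qquad
U_I=\frac{x^3}2+\frac{tx}4,\qquad U_{II}=\frac12\Big(x^2+\frac t2\Big)^2+\theta x .
\end{equation}
We put $X=x_1+x_2$ and $Y=x_1-x_2$, so that $\dot X=y_1+y_2$ and $\dot Y=y_1-y_2$. The compatibility condition of \eqref{lax} is $\dot A=\partial_zB+[B,A]$.

We will use an elementary fact. Suppose that two equations have a simple pole at the same point, and that no eigenvalue of one residue differs from an eigenvalue of the other by a nonzero integer. Then a meromorphic gauge transformation between them, formal or convergent, has no pole there. This follows by looking at its leading coefficient.

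\subsection{Painlev\'e I}
The equations of motion are $\ddot X=\frac34(X^2+Y^2)+\frac t2$ and $\ddot Y=\frac32XY+4g^2/Y^3$. With $c=(3X^2+Y^2+2t)/4$, they give the compatibility of
\[
A=\frac1z\begin{bmatrix}
2zX&c&-2z-\dot X\\[2pt]
z\dot X-2z^2&\frac12(1+Y\dot Y)-zX&-\frac12Y^2\\[2pt]
zc&\frac12\dot Y^2+2g^2Y^{-2}-2z^2&\frac12(1-Y\dot Y)-zX
\end{bmatrix},\qquad
B=\begin{bmatrix}0&1&0\\0&0&1\\z&\frac32X&0\end{bmatrix},
\]
as one checks entry by entry. The residue at $0$ has eigenvalues $0$ and $\frac12\pm ig$. At infinity put $z=\lambda^3$ and conjugate by $\diag(1,\lambda,\lambda^2)$. The leading term becomes a multiple of a cyclic permutation matrix, and the exponential factors are the three branches of $-\frac65\lambda^5+t\lambda$. So the pair is isomonodromic. The three formal exponents are equal by symmetry, and they are constant because $\Tr A=1/z$.

Let $2ig\notin\Z$, and let a rational gauge transformation $G(z)$ take $A$ to a matrix $\widetilde A$ of the same form, with the same $t$. Then $G$ is holomorphic at $0$. Comparing the formal solutions gives $G_{jk}=O(\lambda^{j-k})$ at infinity. So $G$ is constant. It commutes with $J=E_{21}+E_{32}$, where the $E_{jk}$ are the matrix units, and hence $G=\mathbf 1+\alpha J+\beta J^2$ up to a scalar. The entries $(2,3)$, $(2,2)$ and $(1,1)$ of the constant term of $GA=\widetilde AG$ give in turn $\alpha=0$, $\widetilde X=X$ and $\beta=0$. Thus $\widetilde A=A$, and the monodromy data determine the solution up to exchange of the particles.

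\subsection{Painlev\'e II}
The equations of motion are
\[
\ddot X=\tfrac12X^3+\tfrac32XY^2+tX+2\theta,\qquad \ddot Y=\tfrac12Y^3+\tfrac32X^2Y+tY+4g^2/Y^3 .
\]
Introduce
\begin{gather*}
s=\tfrac12Y^2,\qquad k=\tfrac12Y(\dot Y+XY),\qquad l=(k^2+g^2)/s,\qquad m=s+\tfrac12\dot X,\\
T=2m-s+\tfrac12X^2+t,\qquad h=\tfrac12XT+k+\theta+\tfrac12 .
\end{gather*}
Along a solution these quantities satisfy
\begin{gather*}
\dot X=2(m-s),\qquad \dot T=2h,\qquad \dot s=2k-2Xs,\qquad \dot k=l+Ts,\\
\dot l=2Tk+2Xl,\qquad \dot h=mT+Xh+l,\qquad \dot m=h+k-Xm-\tfrac12 .
\end{gather*}
Together with the definition of $T$, these identities give the nine entries of the compatibility condition for
\[
A=\begin{bmatrix}
-\dfrac{z^2}2+T-t-\dfrac1{2z}&-\dfrac T2+\dfrac hz&\dfrac{z-X}2-\dfrac mz\\[9pt]
-\dfrac{z^2+zX}2+m&-\dfrac T2+\dfrac kz&\dfrac z2-\dfrac sz\\[9pt]
\dfrac{Tz}2+h&\dfrac lz&-\dfrac T2-\dfrac kz
\end{bmatrix},\qquad
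B=\begin{bmatrix}-z&0&1\\-z&-X&1\\0&T&X\end{bmatrix}.
\]
The residue at $0$ has eigenvalues $-\frac12$ and $\pm ig$. At infinity, subtract the first component of $\Phi$ from the second, which makes the leading term diagonal. The equation then splits formally into the blocks
\[
-\frac{z^2}2-t-\frac1{2z}+O(z^{-2})\qquad\text{and}\qquad
\frac1z\begin{bmatrix}-\theta-\frac12&0\\ l-\frac12T^2&\theta+\frac12\end{bmatrix}+O(z^{-2}).
\]
The exponential factors are $-z^3/6-tz$ and $0$, so the pair is isomonodromic.

If $2ig\notin\Z$ and $2\theta\notin\Z$, a rational gauge transformation between two such matrices is holomorphic at $0$ and at $\infty$, hence constant. Write $A=\sum A_jz^j$ and $P=-2A_2$. Two solutions with the same monodromy data then share, at all times, the quantities
\[
\Tr(PA_0)=\tfrac12T-t,\qquad \Tr(PA_{-1})=h-\tfrac12,\qquad \Tr(PA_1A_{-1})=\tfrac12l .
\]
Where $T^2\ne2l$, the linear equations $XT+2k=2h-2\theta-1$ and $2Xl+2Tk=\dot l$ recover $X$ and $k$. Finally $s=(k^2+g^2)/l$. So a generic solution is determined up to exchange of the particles, and Theorem \ref{three} is proved. \qed

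\end{document}
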